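# A short proof of the trivial zero formula for the symmetric square of a modular form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a newform of weight $k$, trivial character and squarefree level $Np$. Rosso proved the Greenberg–Benois formula for the derivative of the symmetric square $p$-adic $L$-function of $f$ at its trivial zero, assuming $k=2$ when $p=2$. We give a short proof that includes the construction of the $p$-adic $L$-function and treats all $p$, $k$ and $N$ alike. It rests on one explicit Rankin–Selberg kernel and an elementary lemma: an analytic family of classical forms is automatically overconvergent.

## 1. Introduction

### 1.1. Notation and statement

Fix a prime $p$, an isomorphism $\mathbb C\cong\mathbb C_p$, and a squarefree integer $M=Np$. Write $\tau=x+iy$, $\mathbf e(z)=e^{2\pi iz}$, $q=\mathbf e(\tau)$ and $U=U_p$. Let $\mathcal M_w(L)$ be the space of modular forms of even weight $w\ge2$ on $\Gamma_0(L)$, and put
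$$\langle u,v\rangle_L=\int_{\Gamma_0(L)\backslash\mathfrak H}u\bar v\,y^{w-2}\,dx\,dy .$$

The letter $\psi$ denotes a primitive Dirichlet character of $p$-power conductor $Q$, with Gauss sum $G(\psi)$. We allow $Q=1$, and then $\psi=1$ on all of $\mathbb Z$. A pair $(\psi,j)$ is *critical in weight $w$* if $0\le j\le w-2$ and $\psi(-1)=(-1)^j$. We write $L^M$ for a Dirichlet $L$-function without its Euler factors at the primes dividing $M$. Without a subscript, $\mu$ is the Möbius function.

Call a normalized cusp form $g=\sum a_nq^n\in\mathcal M_w(M)$ a *simple eigenform* if it is an eigenform of all Hecke operators, spans its generalized eigenspace, and has $a_M\ne0$. Put $g^c=\sum\bar a_nq^n$ and $g^*=\tau^{-w}g^c(-1/M\tau)$. The adjoint of a Hecke operator is its conjugate by the Fricke involution. Therefore
$$\lambda_g(u)=\langle u,g^*\rangle_M/\langle g,g^*\rangle_M$$
is the coefficient of $g$ in the Hecke decomposition of $u\in\mathcal M_w(M)$. Define
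$$\mathcal D(g,\psi,s)=L^M(2s-2w+2,\psi^2)\sum_{\nu\ge1}\psi(\nu)a_{\nu^2}\nu^{-s},$$
$$\Omega_g=\frac{2^{w-1}i^w\pi\,\langle g,g^*\rangle_M}{Ma_M},\qquad \Lambda(g,\psi,j)=\frac{j!\,\mathcal D(g,\psi,j+1)}{(2\pi i)^j\,\Omega_g}.$$

Let $f\in\mathcal M_k(M)$ be a newform. It is a simple eigenform, and $\Omega_f=\pm2^{k-1}\pi\langle f,f\rangle_M$. At each prime $\ell\mid M$ it is Steinberg up to an unramified twist, with $a_\ell(f)^2=\ell^{k-2}$. Hence $\mathcal D(f,\psi,s)$ is the primitive $L$-function $L(\mathrm{Sym}^2f\otimes\psi,s)$.

Let $F_w$ be the Coleman family with $F_k=f$ (recalled in §4). Put
$$\alpha(w)=a_p(F_w),\qquad \mathcal L(f)=-2\,\alpha'(k)/\alpha(k).$$

**Theorem.**

**(a)** *Let $g=\sum a_nq^n$ be a simple eigenform of weight $w$ with $2v_p(a_p)<w-1$, for example $g=f$. There is a unique even distribution $\mu_g$ on $\mathbb Z_p^\times$ of order $2v_p(a_p)$ such that, for all critical $(\psi,j)$,*
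$$\mu_g(\bar\psi x^j)=\Lambda(g,\psi,j)\cdot\begin{cases}1-p^j/a_p^2&\text{if }Q=1,\\ G(\bar\psi)\,(p^j/a_p^2)^n&\text{if }Q=p^n>1.\end{cases}\tag{1}$$

**(b)** *There is a function $\mathbf L(w,s)$, analytic near $(k,k-1)$, that equals $\mu_{F_w}(x^{k-2}\langle x\rangle^{s-k+1})$ for all classical weights $w\ge k$ close to $k$ in weight space.*

**(c)** *The function $L_p(\mathrm{Sym}^2f,s)=\mu_f(x^{k-2}\langle x\rangle^{s-k+1})=\mathbf L(k,s)$ vanishes at $s=k-1$, and*
$$L_p'(\mathrm{Sym}^2f,k-1)=\mathcal L(f)\cdot\frac{(k-2)!\,L(\mathrm{Sym}^2f,k-1)}{(2\pi i)^{k-2}\,\Omega_f}.\tag{2}$$

Exactly as in [R2], we quote from Benois [Be2] and Mok [Mo] the Galois-theoretic fact that $\mathcal L(f)$ is the Greenberg–Benois $\mathcal L$-invariant of the adjoint representation of $f$. It is not used in proving the Theorem. Rankin's formula and the functional equation give $L(\mathrm{Sym}^2f,k-1)\neq0$, so the zero is simple if and only if $\mathcal L(f)\ne0$. Thus (c) is the trivial zero conjecture of [Gr, Be1], up to the non-vanishing of the $\mathcal L$-invariant. In §6 we check that our $p$-adic $L$-function is Rosso's.

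### 1.2. Previous results

Greenberg and Tilouine (unpublished) proved (2) for $k=2$ under a hypothesis at the prime $2$. Rosso proved it for $p$ odd and $N$ even [R1]. He then proved it for all squarefree $N$, with $k=2$ if $p=2$ [R2].

In the ordinary case there are other proofs, which reach further in other directions. Dasgupta [Da] uses Beilinson–Flach elements. Barrera Salazar, Graham and Williams [BGW] use the $p$-arithmetic cohomology of $\mathrm{GL}_3$. Our $f$ is ordinary only when $k=2$, and to my knowledge [R2] is the only earlier proof of the full statement.

That proof uses two integral representations. The first involves forms of half-integral weight. Together with Urban's nearly overconvergent forms, it gives the two-variable function of [R1], but with an extra Euler factor at $2$ that vanishes at the point of interest when $N$ is odd. The second is the Böcherer–Schmidt pull-back formula for Eisenstein series on $\mathrm{GSp}_4$. Together with families on $\mathrm{GL}_2\times\mathrm{GL}_2$, it gives an "improved" $p$-adic $L$-function, and a second two-variable function in the ordinary case.

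Other non-ordinary constructions of the $p$-adic $L$-function are in [DD, AL, DR].

### 1.3. What is new

The final differentiation is that of Greenberg and Stevens [GS], as in [R2]. Everything leading up to it is replaced by two steps.

1. **One kernel (§§2–3).** An index-one Jacobi Eisenstein series produces explicit $q$-series of level $M$, with no extra factor at $2$. The growth estimate, the Euler factor in (1), the line of trivial zeros and the improved function are all read off from their coefficients.
2. **Automatic overconvergence (§4).** Newton's interpolation formula shows that these $q$-series vary in overconvergent families, with a uniform bound.

No Siegel forms, nearly overconvergent forms, Euler systems or previously constructed symmetric square $p$-adic $L$-functions are used. There are no case distinctions, so (2) also holds for $p=2$ and $k>2$, which [R2] excludes.

Several ingredients have antecedents. The kernel is a variant of those of Shimura [Sh1], Sturm [St] and Zagier [Za], written in the language of [EZ]. Guerzhoy [Gu] used Jacobi Eisenstein series to interpolate symmetric squares. Lowering the level with powers of $U$ follows Hida and Panchishkin [Pa]. Lemma 2 uses a device of Scholl [Sc], and a related interpolation argument for the Eisenstein family appears in [AKW].

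## 2. The kernel

Write a non-zero discriminant as $\Delta=\Delta_0v^2$, where $\Delta_0$ is $1$ or a fundamental discriminant, and put $\chi_\Delta=\left(\frac{\Delta_0}{\cdot}\right)$. Define
$$Z(\Delta,\psi,s)=L^M(s,\psi\chi_\Delta)\sum_{\substack{dd'\mid v\\(dd',M)=1}}\mu(d)\chi_\Delta(d)\,d'\,\frac{\psi(dd'^2)}{(dd'^2)^{s}},\qquad Z(0,\psi,s)=L^M(2s-1,\psi^2).$$
For $0\le e<w/2$ and $0\le j\le w-2$ put
$$c_e(w)=\frac{(-1)^e}{e!\,\prod_{a=1}^{e}(w-1-a)},\qquad P_{w,j}(t,m)=\sum_{e\le j/2}c_e(w)\,m^e\frac{j!}{(j-2e)!}\,t^{j-2e}.$$
For $(\psi,j)$ critical in weight $w$, the kernel is
$$\mathcal G_{w,\psi,j}=\sum_{m\ge0}q^m\sum_{t^2\le4m}\bar\psi(t)\,P_{w,j}(t,m)\,Z(t^2-4m,\psi,j+2-w).\tag{3}$$

**Proposition 1.** *Let $Q=p^n$ with $n\geq 0$. Then $U^{2n}\mathcal G_{w,\psi,j}\in\mathcal M_w(M)$. For every simple eigenform $g$ of weight $w$,*
$$\lambda_g(U^{2n}\mathcal G_{w,\psi,j})=G(\bar\psi)\,Q^j\,\Lambda(g,\psi,j).$$

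We use three classical facts.

**(A) Roots of quadratic congruences.** Let $N_c$ be the number of roots of $x^2-tx+m$ modulo $c$. Then
$$\frac{L^M(2s,\psi^2)}{L^M(s,\psi)}\sum_{(c,M)=1}\psi(c)N_c\,c^{-s}=Z(t^2-4m,\psi,s).$$
This is [Za, Proposition 3], twisted term by term.

**(B) A Fourier integral** [Mi, §7.2]. Let $\xi(y,h;\alpha,\beta)=\int_{\mathbb R}\tau^{-\alpha}\bar\tau^{-\beta}\mathbf e(-hx)\,dx$. For $|h|\ge1/4$ it extends to an entire function of $(\alpha,\beta)$, which is locally uniformly $O\big((y^C+y^{-C})|h|^Ce^{-2\pi|h|y}\big)$ for some $C$. Moreover
$$\xi(y,0;\alpha,\beta)=2\pi\, i^{\beta-\alpha}(2y)^{1-\alpha-\beta}\frac{\Gamma(\alpha+\beta-1)}{\Gamma(\alpha)\Gamma(\beta)},$$
$$\xi(y,h;1,\beta)=2\pi\,i^{\beta-1}(2y)^{-\beta}e^{-2\pi hy}\qquad(h\ge0,\ \beta\notin\mathbb Z).$$

**(C) Holomorphic projection.** Put $Y=-1/(4\pi y)$ and $\theta=\frac1{2\pi i}\partial_\tau$. Let $u=\sum_{e<w/2}u_eY^e$, with each $u_e$ holomorphic, be modular of weight $w$ on $\Gamma_0(L)$ and of moderate growth. Then $\sum_e e!\,c_e(w)\,\theta^eu_e$ lies in $\mathcal M_w(L)$ and has the same Petersson products with cusp forms as $u$.

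Indeed, by [Sh2, Lemmas 6 and 7], $u$ is a holomorphic form plus a term $(\theta+(w-2)Y)u'$, with $u'$ of lower degree in $Y$, that is orthogonal to cusp forms. The stated formula kills such terms because $\theta Y=-Y^2$.

*Proof of Proposition 1.* Put $r=w-1-j\ge1$ and $L=MQ^2$.

**Step 1: an Eisenstein series.** Let $\gamma=\left(\begin{smallmatrix}a&*\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb Z)$ act on functions on $\mathfrak H\times\mathbb C$ by
$$(\phi|\gamma)(\tau,z)=(c\tau+d)^{-r-1}\,\mathbf e\Big(\frac{-cz^2}{c\tau+d}\Big)\,\phi\Big(\gamma\tau,\frac z{c\tau+d}\Big).$$
Since $\psi(-1)=(-1)^{r+1}$, the function
$$\vartheta=\sum_{\nu\in\mathbb Z}\psi(\nu)\,\mathbf e(\nu^2\tau/Q^2+2\nu z/Q)$$
is invariant under $\Gamma_\infty=\pm\left(\begin{smallmatrix}1&L\mathbb Z\\0&1\end{smallmatrix}\right)$. Let $\Sigma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\Gamma_0(L)$, the set of $\gamma$ with $L\mid a$. For $\operatorname{Re}s\gg0$ define the $\Gamma_0(L)$-invariant function
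$$\mathcal E_s=L^M(2r+4s,\psi^2)\sum_{\gamma\in\Gamma_\infty\backslash\Sigma}(y^s\vartheta)|\gamma .$$

**Step 2: its Fourier expansion.** The cosets correspond to the coprime pairs $(c,d)$ with $c>0$ and $(c,M)=1$. Put $K(\tau,z)=y^s|\tau|^{-2s}\tau^{-r-1}\mathbf e(-z^2/\tau)$. From $\gamma\tau=\frac ac-\frac1{c(c\tau+d)}$ we get
$$(y^s\vartheta)|\gamma=c^{-r-1-2s}\sum_\nu\psi(\nu)\,\mathbf e\Big(\frac{a\nu^2}{cQ^2}\Big)K\Big(\tau+\frac dc,\,z-\frac\nu{cQ}\Big).$$
Apply Poisson summation, first in $z$ (a Gaussian) and then in $\tau$. With $h=m-t^2/4$, this gives
$$\sum_{u,v\in\mathbb Z}K(\tau+u,z+v)=\sum_{m,t\in\mathbb Z}W_{m,t},\qquad W_{m,t}=\frac{y^s}{(2i)^{1/2}}\,\xi(y,h;r+\tfrac12+s,s)\,\mathbf e\Big(hx+\frac{t^2\tau}4+tz\Big).$$
So the cosets with a given $c$ contribute $c^{-r-1-2s}W_{m,t}$ multiplied by
$$\sum_{d\in(\mathbb Z/c)^\times}\ \sum_{\nu\bmod cQ}\psi(\nu)\,\mathbf e\Big(\frac{a\nu^2}{cQ^2}+\frac{md}c-\frac{t\nu}{cQ}\Big).$$
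Substitute $\nu=Qd\nu_1+c\nu_2$, with $\nu_1$ modulo $c$ and $\nu_2$ modulo $Q$. Since $Q^2\mid a$ and $ad\equiv1\pmod c$, the sum becomes $\bar\psi(-t)G(\psi)\psi(c)S_c$, where
$$S_c=\sum_{d\in(\mathbb Z/c)^\times}\ \sum_{\nu_1\bmod c}\mathbf e\big(d(\nu_1^2-t\nu_1+m)/c\big).$$
Orthogonality of additive characters gives $\sum_{c'\mid c}S_{c'}/c'=N_c$. Hence, by (A),
$$\mathcal E_s=G(\psi)\sum_{m,t}\bar\psi(-t)\,Z(t^2-4m,\psi,r+2s)\,W_{m,t}.$$
The numbers $Z$ grow polynomially in $|t^2-4m|$, locally uniformly in $s$ away from poles. By (B), the expansion therefore continues $\mathcal E_s$ meromorphically in $s$. It also shows that the Taylor coefficients of $\mathcal E_s$ in $z$ are locally uniformly $O(y^C+y^{-C})$, so they have moderate growth at every cusp.

Now take $s=s_0=\frac12-r$, so that $r+2s=1-r$. If $\Delta=t^2-4m>0$, then $\psi\chi_\Delta(-1)=(-1)^{r+1}$, so $L^M(1-r,\psi\chi_\Delta)=0$. (When $r=1$ and the character is principal, the zero comes from the removed Euler factor at $p$.) If $\Delta\le0$, then (B) gives $W_{m,t}=2^r\pi\, i^{-r-1}q^m\mathbf e(tz)$. Thus
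$$\mathcal E_{s_0}=C_0\sum_{t^2\le4m}\bar\psi(t)\,Z(t^2-4m,\psi,1-r)\,q^m\mathbf e(tz),\qquad C_0=2^r\pi\, i^{r+1}G(\psi).$$

**Step 3: a Taylor coefficient.** Put
$$\partial_j\phi=(2\pi i)^{-j}\,\partial_z^j\big(e^{\pi z^2/y}\phi\big)\big|_{z=0}.$$
The factor $e^{\pi z^2/y}$ absorbs the exponential in the action of $\gamma$, so $\partial_j(\phi|\gamma)=(\partial_j\phi)|_w\gamma$. Also
$$\partial_j\,\mathbf e(tz)=\sum_{e\le j/2}\frac{Y^e}{e!}\frac{j!}{(j-2e)!}\,t^{j-2e}.$$
By (C), the holomorphic projection of $\partial_j\mathcal E_{s_0}$ is $C_0\,\mathcal G_{w,\psi,j}$. In particular $\mathcal G_{w,\psi,j}\in\mathcal M_w(L)$.

**Step 4: unfolding.** The cusp form $g_L^*=\tau^{-w}g^c(-1/L\tau)$ equals $g^c(\tau/L)|_w\gamma$ for every $\gamma\in\Sigma$. So for $\operatorname{Re}s\gg0$,
$$\langle\partial_j\mathcal E_s,g_L^*\rangle_L=L^M(2r+4s,\psi^2)\int_0^\infty\!\!\int_0^L\partial_j\vartheta\cdot\overline{g^c(\tau/L)}\;y^{s+w-2}\,dx\,dy.$$
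The integral over $x$ pairs the $\nu$-th term of $\vartheta$ with the coefficient $a_{M\nu^2}=a_Ma_{\nu^2}$. With $v=\nu/Q$ we have
$$e^{\pi z^2/y}\,\mathbf e(v^2\tau+2vz)\,\mathbf e(-v^2\bar\tau)=\exp\big(-4\pi y\,(v-iz/2y)^2\big).$$
On this function $(2\pi i)^{-1}\partial_z$ acts as $(-4\pi y)^{-1}\partial_v$. Put $\sigma=2s+2r$. The integral over $y$ is then
$$(-4\pi)^{-j}\,\partial_v^j\int_0^\infty e^{-4\pi v^2y}\,y^{\sigma/2-1}dy=\frac{\Gamma(\sigma/2)\,\Gamma(\sigma+j)}{(4\pi)^{j+\sigma/2}\,\Gamma(\sigma)}\,v^{-j}|v|^{-\sigma}.$$
Sum over $\nu\neq0$ and note that $2r+4s=2(j+\sigma)-2w+2$. We obtain
$$\langle\partial_j\mathcal E_s,g_L^*\rangle_L=2La_M\,Q^{j+\sigma}\,\frac{\Gamma(\sigma/2)\,\Gamma(\sigma+j)}{(4\pi)^{j+\sigma/2}\,\Gamma(\sigma)}\,\mathcal D(g,\psi,j+\sigma).$$
Continuing to $s=s_0$, where $\sigma=1$, gives
$$C_0\,\langle\mathcal G_{w,\psi,j},g_L^*\rangle_L=La_M\,Q^{j+1}(4\pi)^{-j}\,j!\,\mathcal D(g,\psi,j+1).\tag{4}$$

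Finally let $u\in\mathcal M_w(L)$. Then $u(\tau/Q^2)$ is modular on $\Gamma_0(M)\cap\Gamma^0(Q^2)$. Since $p\mid M$, the cosets of this group in $\Gamma_0(M)$ are represented by translations. So the trace of $u(\tau/Q^2)$ to level $M$ is $Q^2U^{2n}u$. It follows that
$$U^{2n}u\in\mathcal M_w(M),\qquad Q^2\langle U^{2n}u,g^*\rangle_M=\langle u,g_L^*\rangle_L.$$
Combining this with (4) and $Q/G(\psi)=(-1)^jG(\bar\psi)$ proves the proposition. ∎

## 3. The distribution: proof of (a)

For $n\ge1$, let $\mathcal A_n$ be the space of functions on $\mathbb Z_p^\times$ given on each $a+p^n\mathbb Z_p$ by a convergent series $\sum_l c_{a,l}((x-a)/p^n)^l$. Give it the norm $\|\varphi\|_n=\max|c_{a,l}|$. A *distribution of order $\rho$* is a linear map from $\bigcup_n\mathcal A_n$ to a Banach space whose norm on $\mathcal A_n$ is $O(p^{n\rho})$. We use two standard facts.

**(D) Amice–Vélu and Višik** [AV; MTT, §11]. Let $d+1>\rho$. A linear map that is defined on the locally polynomial functions of degree $\le d$, and satisfies this bound there, extends uniquely to a distribution of order $\rho$. The extension is the limit over Taylor truncations, and this works for values in any Banach space.

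**(E) Kubota–Leopoldt** [Wa, Chapter 12]. Let $\chi$ be a quadratic character of conductor $D>1$ prime to $p$. There is a $\mathbb Z_p$-valued measure on $\mathbb Z_p^\times$ that integrates $\psi(x)x^{r-1}$ to $L^p(1-r,\psi\chi)$ for all $\psi$ and all $r\ge1$. It is the restriction to $\mathbb Z_p^\times$ of the measure with Amice transform $\sum_{a=1}^{D}\chi(a)T^a/(1-T^{D})\in\mathbb Z_p[[T-1]]$.

Suppose that $p\mid m$, $p\nmid t$ and $\Delta=t^2-4m<0$. Then $x^2-tx+m$ has two distinct roots modulo $p$, so $\chi_\Delta(p)=1$. Convolving the measure of (E) with an integral combination of Dirac measures gives a $\mathbb Z_p$-valued measure $\kappa_\Delta$ on $\mathbb Z_p^\times$ with
$$\int\psi(x)x^{r-1}d\kappa_\Delta=Z(\Delta,\psi,1-r).$$
Its total mass is $0$, because $Z(\Delta,1,0)$ contains the factor $1-\chi_\Delta(p)$.

Let $\varphi\in\mathcal A_n$ be locally polynomial of degree $\le w-2$. Define
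$$\Phi_{w,n}(\varphi)=\sum_{m\ge1}q^m\sum_{\substack{t^2<4mp^{2n}\\p\nmid t}}\ \sum_{e<w/2}c_e(w)\,(mp^{2n})^e\int\varphi^{(2e)}(t/x)\,x^{w-2-2e}\,d\kappa_{t^2-4mp^{2n}}(x).\tag{5}$$
This $q$-series has four properties.

**(i)** $\Phi_{w,n+1}(\varphi)=U^2\Phi_{w,n}(\varphi)$. This is clear from (5).

**(ii)** Its coefficients are bounded by $\max_e|c_e(w)|\cdot\|\varphi\|_n$, because $\sup|p^{2ne}\varphi^{(2e)}|\le\|\varphi\|_n$.

**(iii)** $\Phi_{w,n}(x^{w-2})=0$. Indeed, the integrands are then constant, and the measures have total mass $0$.

**(iv)** It lies in $\mathcal M_w(M)$. By linearity we may take $\varphi=\bar\psi x^j$ with $Q\mid p^n$. If $\varphi$ is odd, the terms $t$ and $-t$ cancel. Otherwise $(\psi,j)$ is critical, and the sum over $e$ equals
$$\bar\psi(t)\,P_{w,j}(t,mp^{2n})\,Z(t^2-4mp^{2n},\psi,j+2-w).$$
So (5) is $U^{2n}\mathcal G_{w,\psi,j}$ with the terms $p\mid t$ omitted. If $Q>1$, those terms vanish. If $Q=1$, they sum to $p^jU^{2n-2}\mathcal G_{w,1,j}$, because $P_{w,j}(pt,p^2m)=p^jP_{w,j}(t,m)$ and $Z(p^2\Delta,1,s)=Z(\Delta,1,s)$. Hence
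$$\Phi_{w,n}(\bar\psi x^j)=\begin{cases}U^{2n-2}(U^2-p^j)\,\mathcal G_{w,1,j}&\text{if }Q=1,\\U^{2n}\,\mathcal G_{w,\psi,j}&\text{if }Q>1,\end{cases}\tag{6}$$
and Proposition 1 applies.

Now put
$$\mu_g(\varphi)=a_p^{-2n}\,\lambda_g\big(\Phi_{w,n}(\varphi)\big).$$
This makes sense by (iv) and is independent of $n$ by (i). The functional $\lambda_g$ is bounded on the finite-dimensional space $\mathcal M_w(M)$, so (ii) gives $|\mu_g(\varphi)|\le C|a_p|^{-2n}\|\varphi\|_n$. By (D) with $d=w-2$, the map $\mu_g$ extends uniquely to a distribution of order $2v_p(a_p)$, which is even. Formula (1) follows from (6) and Proposition 1, and it determines $\mu_g$ by (D). This proves (a). ∎

By (iii) we also have
$$\mu_g(x^{w-2})=0.\tag{7}$$

## 4. Analytic families of classical forms are overconvergent

Let $b_0=12\prod_{\ell\mid M}(\ell-1)$. Let $b$ be a positive multiple of $b_0$ that is divisible by a sufficiently large power of $p$. Write $w=k+bX$, and call $w$ *classical* if $X\in\mathbb Z_{\ge0}$. For $u=\sum u_{m,l}\,q^mX^l\in\mathbb C_p[[q,X]]$ put
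$$\|u\|=\sup_{m,l}\,p^l|u_{m,l}|.$$
This norm is submultiplicative. Call $u$ a *classical family* if $\|u\|<\infty$ and its value at every classical $w$ lies in $\mathcal M_w(M)$.

Let $E$ be the Eisenstein series of level one and weight $b$ with constant term $1$. By von Staudt–Clausen, $E\equiv1\pmod{p^2}$. So $\|E^{\pm X}\|=1$. Likewise $\|x^{bX}\|=1$ for $x\in\mathbb Z_p^\times$.

Let $\mathcal X^{\rm ord}$ be the component of the ordinary locus of $X_0(M)$ that contains $\infty$. The form $E$ is invertible on it. By the $q$-expansion principle, the supremum norm of a function on $\mathcal X^{\rm ord}$ is that of its $q$-expansion. Let $\mathcal X$ be one of the usual affinoid strict neighbourhoods of $\mathcal X^{\rm ord}$, and let $B$ be the Banach space of weight $k$ forms on $\mathcal X$.

**Lemma 2.** *If $\mathcal X$ is small enough, there is a constant $C$ with the following property. For every classical family $u$, the series $E^{-X}u$ lies in $B\hat\otimes\mathbb C_p\langle X\rangle$ and has norm at most $C\|u\|$ there.*

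*Proof.* Consider the eta quotient
$$H=\prod_{d\mid M}\eta(d\tau)^{24\,d\,\mu(M/d)\,b/b_0},$$
which has weight $b$ on $\Gamma_0(M)$. For $c\mid M$, its order at the cusp $1/c$ is a positive multiple of
$$\sum_{d\mid M}\mu(M/d)\gcd(c,d)^2=\prod_{\ell\mid M}\big(\gcd(c,\ell)^2-1\big).$$
So $H$ is holomorphic and vanishes only at $\infty$. We have $H\in q^\nu(1+q\mathbb Z[[q]])$ for some $\nu$.

Let $V_n=E^{-n}\big(\mathcal M_{k+bn}(M)\cap\mathbb Z_p[[q]]\big)$. These are finitely generated $\mathbb Z_p$-modules, and they increase with $n$. Their images in $\mathbb Z_p[[q]]/(q^\nu)$ therefore stabilize at some index $n_0$.

Given $n>n_0$ and $v\in V_n$, choose $v'\in V_{n_0}$ with $v\equiv v'\pmod{q^\nu}$. Then $E^n(v-v')/H$ is a holomorphic form of weight $k+b(n-1)$ with coefficients in $\mathbb Z_p$. Thus
$$V_n\subset V_{n_0}+(H/E)\,V_{n-1}.$$
We have $|H/E|\le1$ on $\mathcal X^{\rm ord}$. Take $\mathcal X$ so small that $E$ is invertible and $|H/E|\le p^{1/2}$ on it. Induction on $n$ and extension of scalars give
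$$\|v\|_B\le Cp^{n/2}\|v\|\qquad\text{for all }n\ge0\text{ and }v\in E^{-n}\mathcal M_{k+bn}(M).\tag{8}$$

Now expand
$$E^{-X}u=\sum_{n\ge0}v_n\,X(X-1)\cdots(X-n+1),\qquad v_n\in\mathbb C_p[[q]].$$
Each $X^l$ is an integral combination of the falling factorials of degree $\le l$, so $\|v_n\|\le p^{-n}\|u\|$. By Newton's formula, $v_n$ is a linear combination of the values of $E^{-X}u$ at $X=0,\dots,n$. Hence $v_n\in E^{-n}\mathcal M_{k+bn}(M)$. By (8), $\|v_n\|_B\le Cp^{-n/2}\|u\|$, so the series converges with the stated bound. ∎

We now recall the Coleman family. Let $A$ be the affinoid algebra of a small closed disc around $X=0$, over $\mathbb C_p$.

**(F) Coleman's theory** ([C1, C2]; see [Bu, Ka] for arbitrary $p$). If $\mathcal X$ and the disc are small enough, the Hecke operators act continuously and $A$-linearly on the module $E^X(B\hat\otimes A)$ of overconvergent families. Its part of $U$-slope $\le k/2-1$ is finite free. It is the image of a continuous Hecke-equivariant projector compatible with specialization, and its fibres at classical weights consist of classical forms.

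Since $f$ is a simple eigenform, some element of the Hecke algebra has a simple eigenvalue on the fibre at $k$, with eigenvector $f$. After shrinking the disc, this extends to a simple eigenvalue on the whole disc. Its eigenspace is a direct summand of rank one, and the generator $F$ with $a_1(F)=1$ is the Coleman family. Projection onto $F$ is a continuous $A$-linear functional $\lambda_F$.

Shrink the disc again so that $|\alpha(w)|^2=p^{2-k}$ on it, and so that $a_M(F)$ and some $a_\ell(F)-1-\ell^{w-1}$ with $\ell\nmid M$ have no zeros. Then each classical $F_w$ is cuspidal and is a simple eigenform, and $\lambda_F$ specializes to $\lambda_{F_w}$. Lemma 2 now gives:

**Corollary 3.** *For every classical family $u$ there is an element $\lambda_F(u)\in A$ whose value at each classical $w$ in the disc is $\lambda_{F_w}(u_w)$. Its norm is at most $C\|u\|$, with $C$ independent of $u$.*

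A non-zero element of $A$ has finitely many zeros, so identities in $A$ can be checked at the classical weights.

## 5. Proof of (b) and (c)

**The two-variable function.** For $e<k/2$, the rational function $c_e(w)$ is regular at $w=k$. So $\|c_e(k+bX)\|<\infty$ by our choice of $b$.

Let $\varphi\in\mathcal A_n$ be locally polynomial of degree $\le k-2$. Then only the terms with $e<k/2$ occur in (5), and we may substitute $w=k+bX$ there. By (iv) and the estimate in (ii), $\Phi_{k+bX,n}(\varphi)$ is a classical family of norm at most $C\|\varphi\|_n$, with $C$ independent of $n$ and $\varphi$. By Corollary 3,
$$\mu_F(\varphi)=\alpha^{-2n}\,\lambda_F\big(\Phi_{k+bX,n}(\varphi)\big)\in A$$
has norm at most $C'p^{n(k-2)}\|\varphi\|_n$. It specializes to $\mu_{F_w}(\varphi)$ at each classical $w$, so it is linear in $\varphi$ and independent of $n$.

By (D) with $d=k-2$, the map $\mu_F$ extends to an $A$-valued distribution of order $k-2$. By the uniqueness in (D), the extension still specializes to $\mu_{F_w}$. Then
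$$\mathbf L(w,s)=\sum_{l\ge0}\frac{(s-k+1)^l}{l!}\,\mu_F\big(x^{k-2}(\log_px)^l\big)(w)$$
converges near $(k,k-1)$ and has the required specializations. This proves (b).

**The improved function.** Take $\psi=1$ and $j=k-2$ in (3):
$$\mathcal G_{w,1,k-2}=\sum_{m\ge0}q^m\sum_{t^2\le4m}P_{w,k-2}(t,m)\,Z(t^2-4m,1,-bX).$$
We claim that this is a classical family. Its classical values lie in $\mathcal M_w(M)$ by Proposition 1, so it remains to bound its norm. The factors $P_{w,k-2}(t,m)$ have uniformly bounded norm.

For $\Delta<0$, the function $Z(\Delta,1,-bX)$ is an integral combination of powers $a^{bX}$ with $p\nmid a$, multiplied by the Kubota–Leopoldt function $L_p(-bX,\chi_\Delta\omega)$. Here $\omega$ is the Teichmüller character. The formula of [Wa, Theorem 5.11] reads
$$L_p(s,\chi)=\frac1{D(s-1)}\sum_{\substack{1\le a\le D\\ p\nmid a}}\chi(a)\langle a\rangle^{1-s}\sum_{l\ge0}\binom{1-s}{l}B_l\,(D/a)^l,$$
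where the $B_l$ are the Bernoulli numbers and $D$ is any common multiple of $2p$ and the conductor of $\chi$. We may take $v_p(D)\le3$. So these functions are analytic on $|s|\le1/p$ and bounded there independently of $\Delta$.

For $\Delta=0$ the Kubota–Leopoldt factor is the single function $L_p(-1-2bX,\omega^2)$. It has finite norm by our choice of $b$. This proves the claim.

By Corollary 3 and Proposition 1, there is therefore a function $L^*\in A$ such that
$$L^*(w)=\Lambda(F_w,1,k-2)\quad\text{for every classical }w\text{ in the disc, including }w=k.$$

**The derivative.** For classical $w$ we have $\langle x\rangle^{w-k}=x^{w-k}$. So (7) and (1) give
$$\mathbf L(w,w-1)=0,\qquad \mathbf L(w,k-1)=\Big(1-\frac{p^{k-2}}{\alpha(w)^2}\Big)L^*(w).$$
These hold at the classical weights, hence for all $w$ near $k$.

The first identity shows that $\mathbf L(k,k-1)=0$ and that $\partial_s\mathbf L=-\partial_w\mathbf L$ at $(k,k-1)$. Since $\alpha(k)^2=p^{k-2}$, the second shows that $\partial_w\mathbf L(k,k-1)=2\frac{\alpha'(k)}{\alpha(k)}L^*(k)$. Therefore
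$$L_p'(\mathrm{Sym}^2f,k-1)=-2\,\frac{\alpha'(k)}{\alpha(k)}\,\Lambda(f,1,k-2),$$
which is (2). ∎

## 6. Comparison with Rosso's definition

In [R2], $L_p(\mathrm{Sym}^2f,s)$ is defined by specializing at $w=k$ a two-variable function that interpolates the critical values of the forms $F_w$.

For classical $w\neq k$ near $k$, the form $g=F_w$ is the $p$-stabilization of a newform $g^\circ$ of level $N$. Put $\alpha=\alpha(w)$ and $\beta=p^{w-1}/\alpha$. Comparing Euler factors at $p$, and using the standard formula for the Petersson product of a $p$-stabilization, we have
$$\mathcal D(g,1,s)=(1-p^{w-1-s})(1-\beta^2p^{-s})\,L(\mathrm{Sym}^2g^\circ,s),$$
$$\Omega_g=\mu(N)\,2^{w-1}i^w\pi\,\Big(1-\frac\beta\alpha\Big)\Big(1-\frac\beta{p\alpha}\Big)\langle g^\circ,g^\circ\rangle_N .$$
The Euler-type factors here are those called $E_2$ and, up to sign, $S$ in [R2]. The factor $1-p^j/\alpha^2$ in (1) is the one called $E_1$. So (1) is Rosso's interpolation formula, up to an elementary normalizing factor.

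The points $(w,j+1)$ with $w>k$ classical, $0\le j\le w-2$ and $j\equiv k-2\pmod b$ are dense in a neighbourhood of $(k,k-1)$ in $\mathbb Z_p^2$. They therefore determine the two-variable function, which must be $\mathbf L$ up to that normalization. A change of normalization multiplies both sides of (2) by the same non-zero constant. Hence (c) contains the main theorem of [R2].
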